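\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmAp}{Theorem A$^\prime$}
\newtheorem*{propB}{Proposition B}
\newtheorem*{propBp}{Proposition B$^\prime$}
\theoremstyle{remark}
\newtheorem{question}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\FS}{\mathrm{FS}}

\title{A short proof that large polynomial returns need not be IP$_0^*$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p\in\Z[x]$ be non-constant with $p(0)=0$. A theorem of Bergelson, Furstenberg, and McCutcheon asserts that, in every invertible probability preserving system, the sets
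\[
R^p_\epsilon(A)=\{n\in\N\mid \mu(A\cap T^{-p(n)}A)>\mu^2(A)-\epsilon\},\qquad \epsilon>0,
\]
are IP$^*$. Zelada proved that they can fail to be IP$_0^*$ whenever $\deg(p)>1$. We give a short, elementary proof of Zelada's theorem. The system rotates the circle by a random angle whose binary digits are written down directly, and $A$ is a half circle. The intersections tend to $1/8$ along an explicit IP$_0$ set that does not depend on $p$. The same random angle also yields the Gaussian, weakly mixing, and rigid versions of the theorem.
\end{abstract}

\noindent\textbf{Key words}: polynomial recurrence, IP$_0$ sets, lacunary sequences, Gaussian systems.\\
\textbf{MSC classification}: 37A05 (Primary); 37A46, 05D10 (Secondary).

\section{Introduction}

Given a finite or infinite increasing sequence $(n_k)$ in $\N=\{1,2,\dots\}$, write $\FS((n_k))$ for the set of all sums $\sum_{k\in F}n_k$, where $F$ is a finite non-empty set of indices. A subset of $\N$ is \emph{IP} if it contains $\FS((n_k))$ for some infinite sequence, and \emph{IP$^*$} if it meets all IP sets. These notions give the following polynomial refinement of Khintchine's recurrence theorem.

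\begin{thm}[{\cite[Corollary 2.1]{BFM}}]\label{thm:BFM}
If $p\in\Z[x]$ is non-constant and $p(0)=0$, then
\[
R^p_\epsilon(A):=\{n\in\N\mid \mu(A\cap T^{-p(n)}A)>\mu^2(A)-\epsilon\}
\]
is {\rm IP$^*$} for all invertible probability preserving systems $(X,\mathcal A,\mu,T)$, all $A\in\mathcal A$, and all $\epsilon>0$.
\end{thm}

There are finitary counterparts. A subset of $\N$ is \emph{IP$_0$} if it contains sets $\FS((n_k)_{k=1}^r)$ with $r$ arbitrarily large, and \emph{IP$_0^*$} if it meets all IP$_0$ sets.

\begin{question}[{\cite[Question 1.3]{Z23}}]\label{q:main}
Does Theorem \ref{thm:BFM} remain true with IP$_0^*$ in place of IP$^*$?
\end{question}

For linear $p$ it does \cite[Theorem 2.1]{BL}. For all other $p$, Zelada showed that it does not. Our aim is to give a simple proof of his two results.

\begin{thmA}[Zelada \cite{Z23}]
Suppose that $p\in\Z[x]$ has degree at least $2$ and $p(0)=0$. Then one can find an invertible probability preserving system $(X,\mathcal A,\mu,T)$, a set $A\in\mathcal A$ of measure $1/2$, an {\rm IP$_0$} set $\Gamma$, and a $\delta>0$ such that
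\[
\mu(A\cap T^{-p(n)}A)<\mu^2(A)-\delta\qquad\text{for all }n\in\Gamma.
\]
\end{thmA}

A system is \emph{weakly mixing} if its only eigenfunctions are the constants. It is \emph{rigid} if there is an increasing sequence $(m_k)$ in $\N$ with $f\circ T^{m_k}\to f$ in $L^2(\mu)$ for every $f\in L^2(\mu)$.

\begin{propB}[Zelada \cite{Z23}]
Theorem A holds with a system that is at once weakly mixing and rigid.
\end{propB}

Several related results put Theorem A in context. For ergodic systems, $R^p_\epsilon(A)$ becomes IP$_0^*$ once a suitable set of Banach density zero is added to it \cite{BL}; see also \cite{BZ}. Whether the set of $n$ with $\mu(A\cap T^{-p(n)}A)>0$ must be IP$_0^*$ when $\mu(A)>0$ is listed as open in \cite{F}, and we do not address this. For actions of $\mathbb F_2^\omega$, Zelada \cite{Z26} found polynomial maps of degree $d$ along which a set of measure $1/2$ has intersections close to $2^{-d-1}$. De and Saikh \cite[Proposition 5.3]{DS} gave a short example of the same phenomenon for VIP-systems. These last two constructions take place in groups that are not finitely generated. For $\Z$, the only earlier proof of Theorem A that we know is the one in \cite{Z23}.

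Our proof rests on two observations. Let $d=\deg(p)$.
\begin{itemize}
\item[--] If $U,V$ are independent random linear forms with coefficients in $\{0,1\}$, then at any non-zero point with entries in $\{-1,0,1\}$, the form $Q=U^d+U^{d-1}V+V^d$ is odd with probability exactly $3/4$.
\item[--] If $n_1,\dots,n_t$ are rapidly growing powers of $2$, then the monomials of degree at most $d$ in the $n_s$ are widely separated powers of $2$. Each of them therefore reads its own block of binary digits of a number $\alpha$. Filling in these blocks, we can make $p(\sum_s\xi_sn_s)\alpha$ close to $Q(\xi)/2$ modulo $1$.
\end{itemize}
Thus the rotation by $p(n)\alpha$ is nearly a half turn three times out of four, and nearly the identity otherwise.

The plan of finding a random $\alpha$ with this last property is Zelada's. So are the parity function $U+V+UV$ behind $Q$ and the passage to Gaussian systems. The count of $3/4$ against $1/4$ also appears, in exact form, in \cite{DS}, and detecting a non-zero vector by random parities is familiar from Razborov's work \cite{R}. Prescribing blocks of digits is the easiest case of interpolation on lacunary sets \cite{S,HR}. What we add is the way these ideas are joined, in Lemma \ref{lem:main}. That lemma takes the place of the five growth and divisibility conditions and the case-by-case estimates of \cite[Section 4]{Z23}. Since the probability $3/4$ is exact, the Markov chain computation and the regrouping of generators in \cite{Z23} are not needed either. We use no result of \cite{Z23}, and Theorem A itself is proved without Gaussian systems.

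Section 2 collects three standard facts about Gaussian systems, needed only for the refinements of Theorem A. Section 3 deduces Theorem A from Lemma \ref{lem:main}, which is proved in Section 4. Section 5 contains the proof of Proposition B.

Throughout, $\T=\R/\Z$ and $\|x\|$ is the distance from $x$ to $\Z$.

\section{Background on Gaussian systems}

Let $\rho$ be a Borel probability measure on $\T$ that is invariant under $x\mapsto-x$, and put
\[
\phi(m)=\int_\T\cos(2\pi mx)\,d\rho(x),\qquad m\in\Z.
\]
There is a probability measure $\gamma$ on $\R^\Z$, invariant under the shift $T$, for which the coordinates $X_m$ are centered and jointly Gaussian with $\int X_mX_n\,d\gamma=\phi(m-n)$; see \cite[Chapter 8]{CFS}. The resulting system is the \emph{Gaussian system} of $\rho$. It has the following properties.
\begin{enumerate}
\item[G.1] (Sheppard's formula.) The set $A=\{X_0>0\}$ has measure $1/2$, and
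\[
\gamma(A\cap T^{-m}A)=\frac12-\frac{\arccos\phi(m)}{2\pi}.
\]
Indeed, $(X_0,X_m)$ is distributed like the pair of components of a standard Gaussian vector in the plane along two unit vectors at angle $\theta=\arccos\phi(m)$. Both components are positive on a sector of angle $\pi-\theta$.

\item[G.2] If $\phi(m_k)\to1$, then $f\circ T^{m_k}\to f$ in $L^2(\gamma)$ for all $f\in L^2(\gamma)$. Indeed, $\int|X_{j+m_k}-X_j|^2\,d\gamma=2-2\phi(m_k)\to0$ for each $j$. This settles the case of bounded Lipschitz functions of finitely many coordinates, and these are dense.

\item[G.3] If $\rho$ has no atoms, then the system is weakly mixing \cite[Chapter 14]{CFS}.
\end{enumerate}

\section{Proof of Theorem A}

Fix $p(x)=b_dx^d+\dots+b_1x\in\Z[x]$ with $d\geq2$ and $b_d\neq0$. For $t\in\N$ and $\xi\in\{-1,0,1\}^t$, define
\[
n_{t,s}=2^{(t^2+s)!}\quad(1\le s\le t),\qquad n_t(\xi)=\sum_{s=1}^t\xi_sn_{t,s},
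\]
and let $\Lambda_t=\{-1,0,1\}^t\setminus\{0\}$. We prove a more precise statement, which allows signed sums. Its part (ii) contains Theorem A$^\prime$ of \cite{Z23}.

\begin{thmAp}
There are an invertible probability preserving system $(X,\mathcal A,\mu,T)$ and a set $A\in\mathcal A$ of measure $1/2$ such that
\[
\lim_{t\to\infty}\ \max_{\xi\in\Lambda_t}\ \bigl|\mu(A\cap T^{-p(n_t(\xi))}A)-c\bigr|=0,
\]
where one may require either that {\rm(i)} $c=1/8$, or that {\rm(ii)} $c=1/6$ and the system is Gaussian.
\end{thmAp}

Either part implies Theorem A with $\delta=1/16$. Indeed, $c<3/16=\mu^2(A)-1/16$, so we may take $\Gamma=\bigcup_{t\geq t_0}\FS((n_{t,s})_{s=1}^t)$ with $t_0$ large.

The proof uses one lemma, which is established in the next section. Put
\[
\epsilon_t=(|b_1|+\dots+|b_d|)\,t^d\,2^{-t},
\]
so that $\epsilon_t\to0$.

\begin{lem}\label{lem:main}
For each $t\geq d$, let $Q_t\in\Z[z_1,\dots,z_t]$ be homogeneous of degree $d$ (or zero). Then there is an $\alpha\in[0,1]$ such that
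\begin{equation}\label{eq:main}
\Bigl\|p(n_t(\xi))\,\alpha-\tfrac12Q_t(\xi)\Bigr\|\leq\epsilon_t\qquad\text{for all }t\geq d\text{ and }\xi\in\{-1,0,1\}^t.
\end{equation}
Moreover, $\alpha$ is given by a binary expansion in which each digit is a function of a single $Q_t$.
\end{lem}

\begin{proof}[Proof of Theorem A$^\prime$]
Let $u_1,v_1,u_2,v_2,\dots$ be independent and uniformly distributed on $\{0,1\}$, realized as the coordinates of a product space $(\Omega,\PP)$. For $t\geq d$ define the random form
\[
Q_t=U_t^d+U_t^{d-1}V_t+V_t^d,\qquad\text{where}\quad U_t(z)=\sum_{s=1}^tu_sz_s,\quad V_t(z)=\sum_{s=1}^tv_sz_s.
\]
Because $d\geq2$, the integer $Q_t(\xi)$ is odd unless $U_t(\xi)$ and $V_t(\xi)$ are both even. If $\xi\in\Lambda_t$, then some entry of $\xi$ is odd, so $U_t(\xi)$ and $V_t(\xi)$ are independent and uniform modulo $2$. Hence
\begin{equation}\label{eq:odd}
\PP\bigl(Q_t(\xi)\text{ is odd}\bigr)=\tfrac34\qquad\text{for all }\xi\in\Lambda_t.
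\end{equation}
For each $\omega\in\Omega$, let $\alpha(\omega)$ be the number that Lemma \ref{lem:main} attaches to these forms. Each digit of $\alpha(\omega)$ depends on finitely many coordinates of $\omega$, so $\alpha$ is measurable.

(i) Let $X=\Omega\times\T$, let $\mu$ be the product of $\PP$ and Lebesgue measure, and set
\[
T(\omega,x)=(\omega,x+\alpha(\omega)),\qquad A=\Omega\times[0,\tfrac12).
\]
Then $T$ is invertible and preserves $\mu$, and $\mu(A)=1/2$. A half circle overlaps its rotation by $\beta$ in an arc of length $\frac12-\|\beta\|$, so
\[
\mu(A\cap T^{-m}A)=\tfrac12-\E\|m\alpha\|\qquad(m\in\Z).
\]
Let $m=p(n_t(\xi))$ with $t\geq d$ and $\xi\in\Lambda_t$. By \eqref{eq:main} and \eqref{eq:odd}, $\E\|m\alpha\|$ is within $\epsilon_t$ of $\E\|\frac12Q_t(\xi)\|=\frac38$. Therefore $|\mu(A\cap T^{-m}A)-\frac18|\leq\epsilon_t$.

(ii) Let $\rho$ be the average of the distributions of $\alpha$ and $-\alpha$ modulo $1$, so that $\phi(m)=\E\cos(2\pi m\alpha)$. Take the Gaussian system of $\rho$ and $A=\{X_0>0\}$. For $m$ as in (i), formulas \eqref{eq:main} and \eqref{eq:odd} show that $\phi(m)$ is within $2\pi\epsilon_t$ of $\E\cos(\pi Q_t(\xi))=\frac14-\frac34=-\frac12$. Since $\arccos(-\frac12)=\frac{2\pi}3$, the claim follows from G.1.
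\end{proof}

\begin{rem}
In (i) one can also obtain $c=2^{-d-1}$, the value found for $\mathbb F_2^\omega$ in \cite{Z26}. Take $d$ independent copies $L_1,\dots,L_d$ of $U_t$ and let
\[
Q_t=\sum_{\emptyset\neq S\subseteq\{1,\dots,d\}}L_{\min S}^{\,d-|S|}\prod_{j\in S}L_j .
\]
Then $Q_t(\xi)\equiv\prod_j(1+L_j(\xi))-1\pmod 2$, which is odd unless all the $L_j(\xi)$ are even. So \eqref{eq:odd} holds with $1-2^{-d}$ in place of $\frac34$, and the rest of the proof of (i) is unchanged.
\end{rem}

\section{Proof of Lemma \ref{lem:main}}

\begin{proof}[Proof of Lemma \ref{lem:main}]
For $t\geq d$, let $M_t$ be the set of tuples $a=(a_1,\dots,a_t)$ of non-negative integers whose sum $|a|$ lies between $1$ and $d$. Write $z^a=z_1^{a_1}\cdots z_t^{a_t}$ and
\[
p(z_1+\dots+z_t)=\sum_{a\in M_t}c_az^a,\qquad Q_t(z)=\sum_{a\in M_t}q_az^a .
\]
Here $c_a=b_{|a|}\,|a|!/(a_1!\cdots a_t!)$, so $\sum_{a\in M_t}|c_a|=\sum_{k=1}^d|b_k|t^k\leq2^t\epsilon_t$. Substituting $z_s=\xi_sn_{t,s}$ gives
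\begin{equation}\label{eq:expand}
p(n_t(\xi))=\sum_{a\in M_t}c_a\,\xi^a\,2^{e(a)},\qquad\text{where}\quad e(a)=\sum_{s=1}^ta_s\,(t^2+s)!\,.
\end{equation}

\medskip\noindent\textit{The exponents are far apart.} We claim that if $a\in M_t$ and $a'\in M_{t'}$ are different, then
\begin{equation}\label{eq:gap}
|e(a)-e(a')|\geq\max(t,t').
\end{equation}
Say $t\geq t'$. Each of $e(a)$ and $e(a')$ is a sum of at most $d$ factorials. Cancel the terms common to both sums, and let $i!$ be the largest term left. Such a term exists and has $i>t^2$: this is clear if $t=t'$, and if $t>t'$ then nothing cancels, because $t'^2+t'\leq t^2$. The term $i!$ is left in only one of the sums, and what is left of the other is at most $d\,(i-1)!$. As $i>t^2\geq d$, we get $|e(a)-e(a')|\geq(i-d)(i-1)!\geq t$.

\medskip\noindent\textit{Defining $\alpha$.} For $a\in M_t$, choose $y_a\in[0,1)$ with
\begin{equation}\label{eq:target}
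c_ay_a\equiv\tfrac12q_a\pmod 1 .
\end{equation}
Specifically, if $|a|=d$, then $c_a$ is a non-zero integer and we let $y_a$ be the fractional part of $q_a/(2c_a)$. If $|a|<d$, then $q_a=0$ and we let $y_a=0$.

For every $t\geq d$ and $a\in M_t$, write the first $t$ binary digits of $y_a$ in the places $e(a)+1,\dots,e(a)+t$ after the binary point. By \eqref{eq:gap}, no place is used twice. Put $0$ in all remaining places, and call the resulting number $\alpha$. Each of its digits is a function of a single $Q_t$.

\medskip\noindent\textit{Proof of \eqref{eq:main}.} Multiplication by $2^{e(a)}$ moves the binary point $e(a)$ places to the right, so
\[
\|2^{e(a)}\alpha-y_a\|\leq2^{-t}\qquad(a\in M_t).
\]
Each $c_a\xi^a$ is an integer of absolute value at most $|c_a|$. Thus \eqref{eq:expand} and \eqref{eq:target} give
\[
\Bigl\|p(n_t(\xi))\,\alpha-\tfrac12Q_t(\xi)\Bigr\|
=\Bigl\|\sum_{a\in M_t}c_a\,\xi^a\bigl(2^{e(a)}\alpha-y_a\bigr)\Bigr\|
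\leq2^{-t}\sum_{a\in M_t}|c_a|\leq\epsilon_t.\qedhere
\]
\end{proof}

\section{Proof of Proposition B}

Part (ii) of Theorem A$^\prime$ implies Theorem A, so it is enough to prove the following.

\begin{propBp}
The Gaussian system constructed in the proof of Theorem A$^\prime$ is weakly mixing and rigid.
\end{propBp}

\begin{proof}
Apply \eqref{eq:main} with $\xi$ the $s$-th standard basis vector. Then $Q_t(\xi)=u_s+u_sv_s+v_s$, which has the parity of $w_s:=\max(u_s,v_s)$. Hence, everywhere on $\Omega$,
\begin{equation}\label{eq:basis}
\bigl\|p(n_{t,s})\,\alpha-\tfrac12w_s\bigr\|\leq\epsilon_t\qquad\text{for all }t\geq\max(s,d).
\end{equation}

Let $m_t=2|p(n_{t,1})|$, a sequence that is eventually increasing. By \eqref{eq:basis}, $\|m_t\alpha\|\leq2\epsilon_t$. So $\phi(m_t)\to1$, and the system is rigid by G.2.

Formula \eqref{eq:basis} also gives $w_s=2\lim_{t\to\infty}\|p(n_{t,s})\alpha\|$ for every $s$. Thus the value of $\alpha$ modulo $1$ determines the whole sequence $(w_s)_{s\in\N}$. The $w_s$ are independent, and each takes any given value with probability at most $3/4$. It follows that $\alpha$ modulo $1$ takes any given value with probability $0$. So $\rho$ has no atoms, and the system is weakly mixing by G.3.
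\end{proof}

\end{document}
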